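# Subdiffusion on arbitrary time meshes: Grönwall inequalities, optimal error bounds and maximal regularity in every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discrete Grönwall inequalities for time-fractional equations rest on sign conditions on the weights. High-order schemes generally violate these conditions, and the known substitutes restrict the mesh. We show that the discontinuous Galerkin method of any degree $q$ needs neither sign conditions nor mesh conditions. For every time mesh and every sectorial operator on a Banach space, we prove Grönwall inequalities, decay at the Mittag-Leffler rate, and pointwise error bounds of optimal order $q+1$, also for nonsmooth initial data. The method inherits maximal $L^p$ regularity from the equation. For time-fractional gradient flows it yields schemes of every order that dissipate an energy on every mesh.

## 1. Introduction

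### 1.1 The problem and the scheme

Fix $0<\alpha<1$ and an integer $q\ge0$. Let $\kappa(t)=t^{-\alpha}/\Gamma(1-\alpha)$ for $t>0$, let $\kappa=0$ otherwise, and put $\partial^\alpha v=(\kappa*v)'$. We consider the Caputo problem
$$\partial^\alpha(u-u_0)+Au=f\quad\text{on }(0,T)\tag{1.1}$$
in a complex Banach space $X$, with $u_0\in X$ and $f\in L^1(0,T;X)$. A solution is a function $u\in L^1(0,T;D(A))$ with $\kappa*(u-u_0)=\int_0^t(f-Au)$. The closed operator $A$ is assumed to satisfy
$$\|(\lambda-A)^{-1}\|\le\frac{M}{|\lambda|+\mu}\qquad(\lambda\ne0,\ |\arg\lambda|\ge\theta)\tag{1.2}$$
for some $0<\theta<\pi-\alpha\pi/2$ and $\mu\ge0$. Examples are the Dirichlet Laplacian in $L^r$ or $C_0$ of a smooth bounded domain, and all nonnegative self-adjoint operators, including finite element Laplacians.

Let $0=t_0<\dots<t_N=T$ be **any** mesh. Put
$$I_n=(t_{n-1},t_n],\qquad \tau_n=|I_n|,\qquad h_n=\max_{j\le n}\tau_j,\qquad d_{nj}=t_n-t_{j-1}.$$
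Let $S$ be the space of functions that belong to $\mathbb P_q$ (polynomials of degree at most $q$) on each cell $I_n$. Let $P$ be the $L^2$ projection onto $S$, and let $B=P\partial^\alpha$ on $S$. The discontinuous Galerkin method seeks a $D(A)$-valued $U\in S$ with
$$B(U-u_0)+AU=Pf.\tag{1.3}$$
It is solved one cell at a time.

We write $\|v\|_I$ for the supremum norm on $I$. Constants in $\lesssim$ depend only on $\alpha,q,\theta,M$ and on exponents named in the statement. They never depend on the mesh, on $T$ or on $\mu$.

### 1.2 Previous results

*Positive schemes.* Liao, McLean and Zhang [1] proved a discrete Grönwall inequality for monotone weights and bounded step ratios. Feng, Li, Liu and Tang [2] removed the ratio condition and obtained Mittag-Leffler decay for completely positive schemes such as L1. They noted that complete positivity may carry an order barrier, and left high-order schemes for future study. Li, Liu and Zhang [3] recently obtained sharp resolvent kernel bounds for completely positive schemes on quasi-uniform meshes, under a step-size restriction.

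*Higher order.* The L2 formulas, of order $3-\alpha$, have been analysed on graded meshes by Kopteva [4] and Kopteva and Wang [5]. On more general meshes, Quan, Wang, Wang and Yang [6] obtain the optimal order when all adjacent step ratios lie in $[0.86,1.16]$. Corrected convolution quadratures reach order six for nonsmooth data on uniform meshes [7].

*Galerkin and collocation methods.* Scheme (1.3) and its $L^2$-in-time stability are standard. The case $q=0$ is analysed on graded meshes in [8]. Related methods of arbitrary degree have been analysed in Hilbert spaces [9, 10], with uniform-in-time rates on graded meshes that fall short of the approximation order. For high-order collocation there are solvability and a posteriori results [11]. For fractional ODEs with a Lipschitz right side, a rate-optimal adaptive method with balanced neighbouring steps is given in [12].

*Maximal regularity.* For fractional equations, discrete maximal $L^p$ regularity is known on uniform meshes [13]. For Galerkin methods and classical parabolic equations, it is known on quasi-uniform meshes [14], and with a logarithmic loss under milder mesh conditions [15].

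*Energy laws.* The positivity needed for gradient flows holds for L1 on every mesh [16]. It is also known for various formulas of order below three, mostly under step-ratio conditions; see [17, 18].

### 1.3 New results

**Theorem A (Grönwall inequalities and decay).** On every mesh, (1.3) has a unique solution, and the following hold.

(a) $\displaystyle\|U\|_{I_n}\lesssim\|u_0\|+\int_0^{t_n}(t_n-s)^{\alpha-1}\|f(s)\|\,ds.$

(b) $\displaystyle\|U\|_{I_n}\lesssim\frac1{1+\mu t_n^\alpha}\Big(\|u_0\|+t_n^{\alpha-1}\int_0^{t_n/2}\|f\|+t_n^\alpha\|f\|_{(t_n/2,\,t_n)}\Big).$

(c) There is $C_1=C_1(\alpha,q,\theta,M)$ with the following property. If $\|f\|_{I_n}\le L\max_{j\le n}\|U\|_{I_j}+c$ and $C_1L\tau_n^\alpha\le1$ for all $n$, then
$$\|U\|_{I_n}\lesssim(\|u_0\|+ct_n^\alpha)\exp\big((C_1L)^{1/\alpha}t_n\big).$$

The Mittag-Leffler function satisfies $E_\alpha(-x)\asymp(1+x)^{-1}$ and $E_\alpha(x)\asymp\exp(x^{1/\alpha})$ for $x\ge0$. Thus (b) and (c) give, up to constants, the bounds of [2] in every order.

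**Theorem B (pointwise error).** Let $u$ be a bounded solution of (1.1), and let $\varepsilon_j=\inf_{p\in\mathbb P_q}\|u-p\|_{I_j}$. For every mesh and every $0<\sigma<q+1$,
$$\|u-U\|_{I_n}\lesssim\sum_{j\le n}\Big(\frac{\tau_j}{d_{nj}}\Big)^{1-\alpha}\min\Big(1,\frac{h_n}{d_{nj}}\Big)^{\sigma}\varepsilon_j.\tag{1.4}$$
In particular, if for some $\beta\ge0$
$$\|u(t)-u_0\|+t^{q+1}\|u^{(q+1)}(t)\|\le C_ut^\beta,\tag{1.5}$$
then
$$\|u-U\|_{I_n}\lesssim C_u\,t_n^\beta\,(h_n/t_n)^{q+1}.\tag{1.6}$$
For $f=0$ and any $u_0\in X$, this holds with $\beta=0$ and $C_u\lesssim\|u_0\|$.

The full order is therefore attained at positive times without grading or starting corrections. On the mesh $t_n=T(n/N)^r$, $r\ge1$, (1.6) gives the uniform rate $N^{-\min(r\beta,\,q+1)}$.

**Theorem C (maximal regularity).** Let $1<p<\infty$ and $u_0=0$. Suppose that solutions of (1.1) satisfy $\|Au\|_{L^p(0,T;X)}\le C_p\|f\|_{L^p(0,T;X)}$ for all $f$. Then, on every mesh,
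$$\|BU\|_{L^p(0,T;X)}+\|AU\|_{L^p(0,T;X)}\lesssim(1+C_p)\|f\|_{L^p(0,T;X)}.$$

The hypothesis holds, with $C_p$ independent of $T$, if $X$ is a UMD space and $\{\lambda(\lambda-A)^{-1}:|\arg\lambda|\ge\theta\}$ is R-bounded [19]. In a Hilbert space it follows from (1.2).

For the last result, let $X$ be a real Hilbert space, let $A\ge0$ be self-adjoint, and let $u_0\in D(A)$. Let $F\in C^1(D(A))$ have a continuous gradient $\nabla F:D(A)\to X$. Put $E(v)=\frac12(Av,v)+F(v)$. The gradient flow
$$\partial^\alpha(u-u_0)+Au+\nabla F(u)=0$$
includes the time-fractional Allen–Cahn equation. We discretize it by
$$B(U-u_0)+AU+G(U)=0,\qquad U(t_0):=u_0.\tag{1.7}$$
Here $G(U)\in S$ is determined on $I_n$ by
$$G(U)-\nabla F(U)\perp\mathbb P_{q-1},\qquad G(U)(t_{n-1}^+)=\int_0^1\nabla F\big(sU(t_{n-1}^+)+(1-s)U(t_{n-1})\big)\,ds,$$
with $\mathbb P_{-1}=\{0\}$.

**Theorem D (gradient flows).** On every mesh, every solution of (1.7) satisfies
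$$E(U(t_n))+\tfrac12\mathcal E_n\le E(U(t_{n-1}))+\tfrac12\mathcal E_{n-1}.$$
Here $\mathcal E_n\ge0$ is the memory energy (3.1) of $U-u_0$, and $\mathcal E_0=0$. In particular $E(U(t_n))\le E(u_0)$.

If $\nabla F$ is $L$-Lipschitz on $X$ and $Lh_N^\alpha\le c(\alpha,q)$, then (1.7) has a unique solution. If moreover $u$ and $\nabla F(u)$ satisfy (1.5) with $\beta>0$, with initial values $u_0$ and $\nabla F(u_0)$, then
$$\|u-U\|_{(0,T)}\le C(\alpha,q,\beta,L,T)\,C_u\max_n t_n^\beta(h_n/t_n)^{q+1}.$$

**Scope.** The results concern (1.3) and (1.7) with exact integration. They say nothing about the L2 formulas, and we do not track the constants as $\alpha\to1$ or $q\to\infty$.

**Method.** The usual energy estimate controls $\alpha/2$ time derivatives, too few for pointwise bounds. We prove a second energy law, at the level of $(1+\alpha)/2$ derivatives, which holds cell by cell in every degree. The two laws give a maximum principle up to a constant, and this replaces positivity. We use three classical devices: the representation of $\kappa$ by exponentials, F. Riesz's rising sun lemma, and conjugation by weights to obtain off-diagonal decay of an inverse, as in [20].

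## 2. Preliminaries

Functions are extended by zero outside $(0,T]$. Elements of $S$ are left-continuous, so $U(t_0)=0$ until Section 8. We freely use inverse inequalities for polynomials on a single cell, and the bound $\|Pg\|_{I_n}\lesssim\tau_n^{-1}\int_{I_n}\|g\|$.

Let $k=-\kappa'$ on $(0,\infty)$. For piecewise smooth $Z$,
$$\partial^\alpha Z(t)=(\kappa*dZ)(t)=\int_0^\infty k(r)\big(Z(t)-Z(t-r)\big)\,dr.\tag{2.1}$$
The transpose $\partial_*^\alpha$ is given by the same integral with $Z(t+r)$. For merely bounded $\eta$, define $P\partial^\alpha\eta$ by $\int(P\partial^\alpha\eta)Z=\int\eta\,\partial_*^\alpha Z$ for all $Z\in S$.

Put $R_\lambda=(B+\lambda)^{-1}P$ and $R_A=(B+A)^{-1}P$. Since $R_\lambda$ has a scalar kernel, its pointwise and $L^1$ bounds carry over to Banach-valued functions.

The class of all meshes is invariant under translation, dilation and reflection. The transpose of $R_\lambda$ is $R_\lambda$ for the reflected mesh. By causality we may stop at any node. We may also **restart** at any node $t_m$, taking it as the time origin, if we add to the source the history term
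$$H_mW(t)=\int_0^{t_m}k(t-s)W(s)\,ds\qquad(t>t_m)$$
of the solution $W$. Since $k$ is decreasing,
$$\int_{t_m-r}^{t_m}\|W\|\le\Lambda r\ \text{ for all }r>0\quad\Longrightarrow\quad\|H_mW(t)\|\le\Lambda\kappa(t-t_m).\tag{2.2}$$

**Rising sun lemma.** Let $w\ge0$ be a step function and let $\Lambda>0$. A minimizer $t^*$ of $\int_0^tw-\Lambda t$ on $[0,t_l]$ can be chosen at an endpoint or at a jump of $w$. It satisfies
$$\int_{t^*-r}^{t^*}w\le\Lambda r\quad(r>0),\qquad\Lambda(t_l-t^*)\le\int_{t^*}^{t_l}w.\tag{2.3}$$

**The first energy law.** Write $\langle u,v\rangle=\int u\bar v$ and
$$|v|_{\alpha/2}^2=\frac1{2\pi}\int|\xi|^\alpha|\hat v|^2\,d\xi=c_\alpha\iint_{\mathbb R^2}\frac{|v(t)-v(s)|^2}{|t-s|^{1+\alpha}}\,ds\,dt.$$
Since $\alpha<1$, Hardy's inequality gives, for every point $a$ and every interval $J$,
$$\int|t-a|^{-\alpha}|v|^2\,dt\lesssim|v|_{\alpha/2}^2,\qquad|v1_J|_{\alpha/2}\lesssim|v|_{\alpha/2}.\tag{2.4}$$
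For a sufficiently small $c_0=c_0(\alpha,q)>0$, put
$$\Omega_T=\{|\arg\lambda|\le\theta\}\cup\{|\lambda|\le c_0T^{-\alpha}\},\qquad\|v\|_E^2=|v|_{\alpha/2}^2+|\lambda|\|v\|_{L^2}^2.$$
By Plancherel, $\langle\partial^\alpha v,v\rangle=\frac1{2\pi}\int(i\xi)^\alpha|\hat v|^2$. Hence, for $v$ supported in $[0,T]$ and $\lambda\in\Omega_T$,
$$|\langle(\partial^\alpha+\lambda)v,v\rangle|\gtrsim\|v\|_E^2.\tag{2.5}$$
In the sector this uses $\theta+\alpha\pi/2<\pi$, and in the disc it uses (2.4). Thus $R_\lambda$ exists on $\Omega_T$. By Cauchy–Schwarz and (2.4),
$$\|R_\lambda g\|_E^2\lesssim\int_0^T\frac{|g|^2}{\kappa+|\lambda|}.\tag{2.6}$$
The same bound holds for the exact solution of $(\partial^\alpha+\lambda)v=g$.

## 3. The second energy law

We have $\kappa(t)=\int_0^\infty e^{-xt}\,d\nu(x)$, where $d\nu=\pi^{-1}\sin(\pi\alpha)\,x^{\alpha-1}dx$. For $U\in S$ define
$$y_x(t)=\int_{[0,t)}e^{-x(t-s)}\,dU(s)=U(t)-x\int_0^te^{-x(t-s)}U(s)\,ds,\qquad\mathcal E_n=\int|y_x(t_n)|^2\,d\nu(x).\tag{3.1}$$
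Then $\partial^\alpha U=\int y_x\,d\nu$ and $dU=dy_x+xy_x\,dt$.

Let $[U]_{n-1}=U(t_{n-1}^+)-U(t_{n-1})$ and $v_n=|[U]_{n-1}|+\int_{I_n}|U'|$. Define the upwind derivative $DU\in S$ by
$$\int_{I_n}DU\,p=\int_{I_n}U'p+[U]_{n-1}\,p(t_{n-1}^+)\qquad(p\in\mathbb P_q).$$

**Lemma 1.** There is $c=c(\alpha,q)>0$ such that, for all scalar $U\in S$,
$$2\operatorname{Re}\int_{I_n}BU\,\overline{DU}\ \ge\ \mathcal E_n-\mathcal E_{n-1}+c\,\tau_n^{-\alpha}v_n^2,\tag{3.2}$$
$$\sum_n\tau_n\mathcal E_n\lesssim|U|_{\alpha/2}^2.\tag{3.3}$$

*Proof.* Rescale $I_n$ to $(0,1]$ and fix $x>0$. Write $y=y_x$, $z=[U]_{n-1}=y(0^+)-y(0)$ and $e=y-Py$. Norms in this proof are in $L^2(0,1)$.

On the cell, $y'+xy=U'$. Therefore $y=a\exp(-xt)+p$ with $p\in\mathbb P_{q-1}$. Also $e'+xe\in\mathbb P_q$ is orthogonal to $e$, so
$$|e(0^+)|^2=|e(1)|^2+2x\|e\|^2.$$
By the definition of $D$,
$$\int y\,\overline{DU}=\int y\,\overline{(y'+xy)}+\big(y(0^+)-e(0^+)\big)\bar z.$$
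Combining these two identities gives
$$2\operatorname{Re}\int y\,\overline{DU}=|y(1)|^2-|y(0)|^2+|z-e(0^+)|^2+2x\|Py\|^2-|e(1)|^2.\tag{3.4}$$
We claim that
$$|e(1)|^2\le x\|Py\|^2,\qquad|e(1)|\lesssim\|Py\|.\tag{3.5}$$

Let $L_m=\frac1{m!}\frac{d^m}{dt^m}\big(t^m(1-t)^m\big)$ be the Legendre polynomials, so that $L_m(0)=1$, $L_m(1)=(-1)^m$ and $\|L_m\|^2=1/(2m+1)$. Put $b_m=\int_0^1\exp(-xt)L_m\,dt$ and $\delta_m=b_m-b_{m+1}$. From the definition,
$$L_m-L_{m+1}=\frac2{m!}\frac{d^m}{dt^m}\big(t^{m+1}(1-t)^m\big).$$
Integrating by parts $m$ times shows that $b_m>0$ and $\delta_m>0$. The identity $(L_q-L_{q+2})'=2(2q+3)L_{q+1}$ gives $x(\delta_q+\delta_{q+1})=2(2q+3)b_{q+1}$. Hence
$$x\delta_q\le2(2q+3)b_{q+1}.$$

The polynomial $r=(-1)^q(L_q-L_{q+1})/2$ is orthogonal to $\mathbb P_{q-1}$, with $r(0)=0$ and $r(1)=1$. So $(Py)(1)=\int yr'$, and $e(1)=\int y'r$. It follows that $|e(1)|=|a|x\delta_q/2$. On the other hand, $\int yL_q=ab_q$, so $\|Py\|^2\ge(2q+1)|a|^2b_q^2$. Since $b_{q+1}+\delta_q=b_q$,
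$$|e(1)|^2\le\frac{2q+3}2\,x|a|^2b_{q+1}\delta_q\le\frac{2q+3}8\,x|a|^2b_q^2\le x\|Py\|^2.$$
Also $|e(1)|\le(2q+3)|a|b_q$. This proves (3.5).

By (3.5), the last three terms in (3.4) add up to at least $|z-e(0^+)|^2+x\|Py\|^2$. This quadratic form in $(z,a,p)$ is positive definite because $b_q>0$. By compactness it is at least $cv_n^2$ for $x\in[1,2]$. Undo the scaling and integrate against $\nu$. Since $\nu([1/\tau_n,2/\tau_n])\asymp\tau_n^{-\alpha}$, we obtain (3.2).

The second bound in (3.5) gives $\tau_n|y_x(t_n)|^2\lesssim\int_{I_n}|y_x|^2$, uniformly in $x$. Moreover $\hat y_x=\frac{i\xi}{x+i\xi}\hat U$ and $\int\frac{\xi^2}{x^2+\xi^2}\,d\nu=C|\xi|^\alpha$. Plancherel now gives (3.3). ∎

## 4. A maximum principle up to a constant

**Lemma 2.** If $|g|\le\kappa$ and $U=R_0g$, then $\|U\|_\infty\lesssim1$ and
$$|U(t)-U(t_i)|\lesssim\Big(\frac{t_n-t_i}{t_n}\Big)^{\alpha/2}\qquad(t\in I_n,\ 0\le i<n).$$

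*Proof.* We may take $n=N$ and $T=1$. For $d=1,\frac12,\frac14,\dots$, let $g_d$ be the restriction of $g$ to the cells with $d/2<1-t_{j-1}\le d$. Fix $d$ for which such cells exist, say $I_{a+1},\dots,I_m$. Put $V=R_0g_d$, and let $y_x,\mathcal E_j,v_j$ refer to $V$.

If $d=1$, then $t_a=0$. Otherwise $t_a\ge\frac12$ and $|g_d|\lesssim1$. In both cases $|g_d|\lesssim d^\alpha\kappa(\cdot-t_a)$. By (2.6) on $(t_a,1)$, (2.4) and (3.3),
$$\sum_j\tau_j\mathcal E_j\lesssim d^{1+\alpha},\qquad\|V\|_{L^2}^2\lesssim d^{1+2\alpha}.\tag{4.1}$$

Suppose first that $r:=1-t_i<d/4$. Then $t_i-t_{m-1}>d/4$, so $i\ge m$. By (3.2), $\mathcal E_j$ is nonincreasing for $j\ge m$. Hence (4.1) and (3.2) give
$$\mathcal E_j\lesssim d^\alpha\quad(j\ge i),\qquad v_j\lesssim(rd)^{\alpha/2}\quad(j>i).$$
For $s\in I_j$ we have $|y_x(s)|\le|y_x(t_{j-1})|+v_j$. The mean of $|y_x(t_{j-1})|$ over $x\in[1/r,2/r]$ is $\lesssim(r^\alpha\mathcal E_{j-1})^{1/2}$. So the mean of $|y_x(s)|$ is $\lesssim(rd)^{\alpha/2}$ for every $s\in[t_i,1]$. Averaging the identity $V(t)-V(t_i)=y_x(t)-y_x(t_i)+x\int_{t_i}^ty_x$ gives
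$$|V(t)-V(t_i)|\lesssim(rd)^{\alpha/2}\qquad(t\in I_N).\tag{4.2}$$

Next we show that $\|V\|_{I_N}\lesssim d^\alpha$. If $\tau_N\ge d/4$, use (4.1) and an inverse inequality. Otherwise, average the second formula for $y_x(1)$ in (3.1) over $x\in[1/d,2/d]$. This gives
$$|V(1)|\lesssim(d^\alpha\mathcal E_N)^{1/2}+d^{-1/2}\|V\|_{L^2}\lesssim d^\alpha,$$
and (4.2) with $i=N-1$ controls the rest of the cell.

Summing over $d$ proves $\|U\|_\infty\lesssim1$ on every mesh. Applied to $g_d$ on $(t_a,1)$, this bound gives $\|V\|_\infty\lesssim d^\alpha$. Therefore (4.2) also holds when $r\ge d/4$. Summing (4.2) over $d$ finishes the proof. ∎

**Lemma 3.** If $\lambda\in\Omega_T$ and $|g|\le\kappa+|\lambda|$, then $\|R_\lambda g\|_\infty\lesssim1$.

*Proof.* Let $U=R_\lambda g$. If $|\lambda|T^\alpha\le c_0$, then $|\lambda|\lesssim c_0\kappa$ on $(0,T)$. Lemma 2, applied to $g-\lambda U$, gives $\|U\|_\infty\lesssim1+c_0\|U\|_\infty$. This proves the claim when $c_0$ is small.

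Now let $\lambda\neq0$ lie in the sector, and scale so that $|\lambda|=1$. Let $w=\|U\|_{I_j}^2$ on $I_j$. For $L\ge1$ put
$$\Phi=\max_{l<n}\frac1{t_n-t_l+L}\int_{t_l}^{t_n}w.$$
We may assume $\Phi>0$. Take $l,n$ attaining the maximum, and put $r=t_n-t_l+L$. Apply (2.3) on $[0,t_l]$ with $\Lambda=2\Phi$. The resulting node $t_m$ satisfies $2\Phi(t_l-t_m)\le\Phi(t_l-t_m+L)$, so $t_n-t_m\le r$. By Cauchy–Schwarz and (2.2), $|H_mU|\le\sqrt{2\Phi}\,\kappa(\cdot-t_m)$. Restarting at $t_m$ and using (2.6), we get
$$r\Phi\lesssim\int_{t_m}^{t_n}|U|^2\lesssim\int_0^r\big(1+(1+\Phi)\kappa\big)\lesssim r+\Phi r^{1-\alpha}.$$
Thus $\Phi\lesssim1+L^{-\alpha}\Phi$. Fixing a large $L$ gives $\Phi\lesssim1$.

Finally, let $n$ be arbitrary and put $\delta=c_0^{1/\alpha}$. Apply (2.3) on $[0,t_n]$ with $\Lambda=\Phi(1+L/\delta)\lesssim1$. The resulting node satisfies $\Lambda(t_n-t_m)\le\Phi(t_n-t_m+L)$, that is, $t_n-t_m\le\delta$. If $m=n$, then $\|U\|_{I_n}^2\le\Lambda$. Otherwise restart at $t_m$. The new source is $\lesssim1+\kappa(\cdot-t_m)$, and the first paragraph applies on $(t_m,t_n)$. ∎

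## 5. The Green function and Theorem A

Put $\omega_\lambda(d)=d^\alpha/(1+|\lambda|d^\alpha)$. Lemma 3 and reflection give
$$\|R_\lambda\|_{L^\infty\to L^\infty}+\|R_\lambda\|_{L^1\to L^1}\lesssim\omega_\lambda(T)\qquad(\lambda\in\Omega_T).\tag{5.1}$$
For bounded $\eta$ define
$$\|\eta\|_{j*}=\sup_{0<r\le\tau_j}\frac1r\int_{t_j-r}^{t_j}\|\eta\|.$$
On $\mathbb P_q$ this norm is equivalent to $\|\cdot\|_{I_j}$.

**Lemma 4.** Let $\lambda\in\Omega_T$. Let $W$ be bounded, $X$-valued and in $\mathbb P_q$ on each of $I_2,\dots,I_N$, with $P(\partial^\alpha+\lambda)W=0$ on $(t_1,T]$. Put $w=\|W\|_{1*}$ on $I_1$ and $w=\|W\|_{I_j}$ on $I_j$ for $j\ge2$. Then, for every $n$,
$$\sup_{t>t_{n-1}}w\lesssim\frac1{t_n}\int_0^{t_n}w,\tag{5.2}$$
and, if $\lambda\ne0$,
$$\sup_{t>t_{n-1}}w\lesssim\frac1{t_n}\int_{t_n/4}^{t_n}w+\frac1{|\lambda|t_n^{1+\alpha}}\int_0^{t_n}w.\tag{5.3}$$

*Proof.* Note that $\int_s^{t_m}\|W\|\le\int_s^{t_m}w$ for every node $t_m$ and every $s<t_m$.

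Apply (2.3) on $[0,t_n]$ with any $\Lambda>\frac2{t_n}\int_0^{t_n}w$. We get a node $t_m\in(t_n/2,t_n]$ with $w\le\Lambda$ on $I_m$ and $\|H_mW\|\le\Lambda\kappa(\cdot-t_m)$. Restarting there, Lemma 3 gives $w\lesssim\Lambda$ on $(t_m,T]$. This proves (5.2).

For (5.3), apply (2.3) to $w1_{t>t_n/4}$ with any $\Lambda>\frac2{t_n}\int_{t_n/4}^{t_n}w$. The minimizer exceeds $t_n/2$, so it is again a node $t_m$. Now
$$\|H_mW\|\le\Lambda\kappa(\cdot-t_m)+k(t_n/4)\int_0^{t_n}w,$$
and Lemma 3 applies as before. ∎

Let $g$ be supported in $I_j$, and let $\lambda\in\Omega_{d_{nj}}$. Apply (5.2) and (5.1) on $(t_{j-1},t_n)$ to $W=R_\lambda g$. This gives the Green function bound
$$\|R_\lambda g\|_{I_n}\lesssim\frac{d_{nj}^{\alpha-1}}{1+|\lambda|d_{nj}^\alpha}\int_{I_j}\|g\|.\tag{5.4}$$
For general $g$ and $\lambda\in\Omega_{t_n}$, split $g$ at $t_n/2$. Using (5.4) for the first part and (5.1) for the second,
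$$\|R_\lambda g\|_{I_n}\lesssim\omega_\lambda(t_n)\Big(\frac1{t_n}\int_0^{t_n/2}\|g\|+\|g\|_{(t_n/2,\,t_n)}\Big).\tag{5.5}$$

**Proof of Theorem A.** The eigenvalues of the matrix $-B$ lie outside $\Omega_T$, hence in the resolvent set of $A$. So $B+A$ is invertible, and $U=R_A(f+\kappa u_0)$. The residue theorem in the complement of $\Omega_T$ gives
$$R_A=\frac1{2\pi i}\int_{\partial\Omega_T}R_\lambda(\lambda-A)^{-1}\,d\lambda,\tag{5.6}$$
where $\Omega_T$ lies to the left of the contour.

(a) For $g$ supported in $I_j$, use (5.6) on the mesh of $(t_{j-1},t_n)$ and insert (5.4). Note that $\int_{\partial\Omega_d}\omega_\lambda(d)\,|d\lambda|/|\lambda|\lesssim d^\alpha$. Summing over $j$ gives, for every $g$,
$$\|R_Ag\|_{I_n}\lesssim\sum_{j\le n}d_{nj}^{\alpha-1}\int_{I_j}\|g\|\le\int_0^{t_n}(t_n-s)^{\alpha-1}\|g(s)\|\,ds.\tag{5.7}$$
By (5.4), the same bound holds for $R_\lambda$ with $\lambda\in\Omega_T$. Part (a) follows from the identity
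$$\int_a^t(t-s)^{\alpha-1}\kappa(s-a)\,ds=\Gamma(\alpha)\qquad(a<t).\tag{5.8}$$

(b) Take $T=t_n$. By (5.6), estimate (5.5) holds for $R_A$ with $t_n^\alpha$ in place of $\omega_\lambda(t_n)$. If $\mu>0$, a Neumann series shows that $\|(\lambda-A)^{-1}\|\le2M/\mu$ for $|\lambda|\le\mu/(2M)$. We may then move the contour to the boundary of $\{|\arg\lambda|\le\theta,\ |\lambda|\ge\mu/(2M)\}$. Since $\omega_\lambda\le1/|\lambda|$, this gives the factor $1/\mu$ instead. Finally, $\min(t_n^\alpha,1/\mu)\le2t_n^\alpha/(1+\mu t_n^\alpha)$.

(c) For $L=0$ use (a). Otherwise put $\gamma=(C_1L)^{1/\alpha}$ and $Y=\max_{j\le n}e^{-\gamma t_j}\|U\|_{I_j}$. Since $\gamma\tau_j\le1$, we have $\|f(s)\|\le c+LYe^{1+\gamma s}$ for $s\le t_n$. By (a), $Y\lesssim\|u_0\|+ct_n^\alpha+L\gamma^{-\alpha}Y$. As $L\gamma^{-\alpha}=1/C_1$, the last term is absorbed when $C_1$ is large. ∎

## 6. Proof of Theorem B

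Let $\eta_j=(u-Pu)1_{I_j}$. Applying $P$ to (1.1) and subtracting from (1.3) gives
$$U-Pu=\sum_jR_A\partial^\alpha\eta_j.\tag{6.1}$$

Let $\eta$ be bounded and supported in $I_j$. For $Z\in S$ supported in $I_j$, we have $|\partial_*^\alpha Z(s)|\lesssim\|Z\|_{I_j}\kappa(t_j-s)$ on $I_j$. Hence $\|P\partial^\alpha\eta\|_{I_j}\lesssim\tau_j^{-\alpha}\|\eta\|_{j*}$. After $t_j$ we have $\partial^\alpha\eta=-H_j\eta$. Therefore
$$P\partial^\alpha\eta=Pg\quad\text{for some $g$ with}\quad\|g(t)\|\lesssim\|\eta\|_{j*}\,|\kappa(t-t_{j-1})-\kappa(t-t_j)|.\tag{6.2}$$
In particular $\|g\|_{L^1}\lesssim\tau_j^{1-\alpha}\|\eta\|_{j*}$. By (5.7) and (5.8),
$$\|R_A\partial^\alpha\eta\|_{I_n}\lesssim\|\eta\|_{j*}\int_{I_j}(t_n-s)^{\alpha-1}\kappa(s-t_{j-1})\,ds\lesssim\Big(\frac{\tau_j}{d_{nj}}\Big)^{1-\alpha}\|\eta\|_{j*}.\tag{6.3}$$
The same holds for $R_\lambda$ with $\lambda\in\Omega_T$. At long range, the vanishing moments of $\eta_j$ give much faster decay.

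**Lemma 5.** Suppose that all $\tau_j\le1$, that $T\ge20$, and that $\lambda\in\Omega_T$. Let $\eta$ be supported in $I_1$, with $|\eta|\le1$ and $P\eta=0$. Then, for $1<\vartheta<q+2-\alpha$,
$$\|R_\lambda\partial^\alpha\eta\|_{I_N}\lesssim\tau_1^{1-\alpha}\,T^{-\vartheta}.$$

*Proof.* By bounded approximation almost everywhere, we may assume that $\eta$ is smooth on $\bar I_1$. Put
$$\epsilon=\tau_1^{1-\alpha},\qquad\Theta=1+|\lambda|,\qquad\mathcal L=\partial^\alpha+\lambda,\qquad e=\eta-R_\lambda\partial^\alpha\eta,\qquad\rho=\mathcal Le.$$
Then $P\rho=0$, and $|e(t)|\lesssim\epsilon t^{\alpha-1}$ by (6.3).

Let $\mathcal H$ be the space of functions supported in $[0,T]$ with finite norm $\|\cdot\|_E$. By (2.5), $\mathcal L:\mathcal H\to\mathcal H'$ is an isomorphism with uniform bounds. Its inverse is convolution with the function $K$ whose Laplace transform is $(z^\alpha+\lambda)^{-1}$. We have
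$$|K^{(m)}(t)|\le C_m\Theta^{-1}t^{\alpha-1-m}\qquad(1\le t\le T).$$
For $\lambda$ in the sector, this follows by Laplace inversion along a contour in $|\arg z|\le\pi/2+\delta$, where $|z^\alpha+\lambda|\gtrsim|z|^\alpha+|\lambda|$ if $\delta$ is small. In the disc it follows from the power series of $K(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)$.

Group the cells into consecutive blocks $J_0,\dots,J_b$ with lengths in $[1,3]$. Then $b\asymp T$ and $b\ge6$. Put $\rho_i=\rho1_{J_i}$ and $w_i=K*\rho_i$, so that $e=\sum_iw_i$. Define
$$r_0=\Theta^{1/2}\epsilon,\qquad r_i=\sup\big\{|\langle\rho,v\rangle|:\ \operatorname{supp}v\subset\bar J_i,\ \|v\|_E\le1\big\}\quad(i\ge1).$$
By (2.4), $\|w_i\|_E\lesssim\|\rho_i\|_{\mathcal H'}\lesssim r_i$ for $i\ge1$.

*Step 1: interaction between blocks.* For all $i$,
$$\Big|\int\rho_i\psi\Big|\lesssim\Theta^{1/2}r_i\|\psi\|_{C^1(J_i)}.$$
For $i\ge1$ this follows from the definition of $r_i$. For $i=0$, write the integral as $\int_{J_0}e\,(\partial_*^\alpha+\lambda)(\psi1_{J_0})$, and use $|e|\lesssim\epsilon t^{\alpha-1}$.

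Since $\rho_i\perp\mathbb P_q$, we may subtract a Taylor polynomial and replace $\|\psi\|_{C^1(J_i)}$ by $\|\psi^{(q+1)}\|_{J_i}$. Consequently, for $m\le q+1$,
$$\|w_l^{(m)}\|_{J_i}\lesssim\Theta^{-1/2}r_l\,(i-l)^{\alpha-2-q-m}\qquad(i\ge l+2).\tag{6.4}$$
Using the moments of $\rho_i$ as well, we get
$$|\langle w_l,\rho_i\rangle|\lesssim r_lr_i\,(i-l)^{\alpha-3-2q}\tag{6.5}$$
for $i\ge l+2$.

This bound also holds for $i=l+1$. If $l\ge1$, use $\|w_l\|_E\lesssim r_l$. If $l=0$, note that $w_0=e$ on $J_0$ and $\mathcal Lw_0=0$ on $J_1$. By (2.2), the history term at the right end $a$ of $J_0$ is $\lesssim\epsilon\kappa(\cdot-a)$. The continuous version of (2.6) then gives $\|w_01_{J_1}\|_E\lesssim\epsilon\le r_0$.

*Step 2: decay of the residual.* For $L\ge1$ put
$$\gamma_i=(1+i/L)^\vartheta,\qquad\rho^\gamma=\sum_{i\ge1}\gamma_i\rho_i,\qquad Y^2=\sum_{i\ge1}\gamma_i^2r_i^2.$$
For functions $v_i$ supported in different blocks, the double integral formula for $|\cdot|_{\alpha/2}$ gives $\|\sum v_i\|_E^2\le2\sum\|v_i\|_E^2$. With (2.5), this yields
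$$Y^2\lesssim\|\rho^\gamma\|_{\mathcal H'}^2\lesssim|\langle K*\rho^\gamma,\rho^\gamma\rangle|.$$
For $i\ge1$ we have $e1_{J_i}\in S$. Hence $\sum_{l\le i}\langle w_l,\rho_i\rangle=\langle e,\rho_i\rangle=0$, and so
$$\langle K*\rho^\gamma,\rho^\gamma\rangle=-\sum_{1\le l<i}\gamma_i(\gamma_i-\gamma_l)\langle w_l,\rho_i\rangle-\sum_{i\ge1}\gamma_i^2\langle w_0,\rho_i\rangle.$$
Now $\gamma_i-\gamma_l\le\gamma_l(\gamma_{i-l}-1)$. By (6.5) and Young's convolution inequality,
$$Y^2\lesssim Y^2\sum_{m\ge1}(\gamma_m-1)m^{\alpha-3-2q}+r_0Y\sum_{m\ge1}\gamma_mm^{\alpha-3-2q}.$$
Both series converge because $\vartheta<2q+2-\alpha$, and the first tends to zero as $L\to\infty$. Fixing a large $L$ gives $Y\lesssim r_0$. Thus
$$r_i\lesssim\Theta^{1/2}\epsilon\,(1+i)^{-\vartheta}.$$

*Step 3: the pointwise bound.* Split $e=w+z$, where $w=\sum_{l\le b-3}w_l$. Write $J_{b-1}\cup J_b=(a,T]$. By (6.4),
$$\|w\|_{C^1(a,T)}\lesssim\epsilon\sum_{l\le b-3}(1+l)^{-\vartheta}(b-l)^{\alpha-2-q}\lesssim\epsilon T^{-\vartheta}.$$
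Moreover $\|z\|_E\lesssim\Theta^{1/2}\epsilon T^{-\vartheta}$ and $P\mathcal Lz=0$.

On $(a,T]$ write $z=Z-\zeta$, with $Z=e-Pw\in S$ and $\zeta=w-Pw$. Restarting at $a$ gives
$$Z=R_\lambda(H+\partial^\alpha\zeta),\qquad H(t)=\int_0^ak(t-s)z(s)\,ds.$$
By Cauchy–Schwarz and (2.4), $|H(t)|\lesssim\|z\|_E\,(t-a)^{-(1+\alpha)/2}$. Since $2\le T-a\le6$, (5.5) gives
$$\|R_\lambda H\|_{I_N}\lesssim\Theta^{-1}\|z\|_E\lesssim\epsilon T^{-\vartheta}.$$
On each cell $I$, the supremum and the variation of $\zeta$ are $\lesssim\int_I|w'|$. So the total variation of $\zeta$, jumps included, is $\lesssim\epsilon T^{-\vartheta}$. Since $|\partial^\alpha\zeta|\le\kappa*|d\zeta|$, (5.7) and (5.8) give the same bound for $R_\lambda\partial^\alpha\zeta$. Finally, $R_\lambda\partial^\alpha\eta=-e=-Z-Pw$ on $I_N$. ∎

**Proof of (1.4).** We have $\|\eta_j\|_\infty\lesssim\varepsilon_j$. By (6.1), it suffices to bound each term $\|R_A\partial^\alpha\eta_j\|_{I_n}$. If $d_{nj}\le20h_n$, use (6.3).

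Otherwise, scale so that $h_n=1$ and work on $(t_{j-1},t_n)$, which has length $d=d_{nj}$. For scalar $\eta$ supported in $I_j$, with $|\eta|\le1$ and $P\eta=0$, Lemma 5 and (5.5) with (6.2) give
$$\|R_\lambda\partial^\alpha\eta\|_{I_n}\lesssim\tau_j^{1-\alpha}\min\Big(d^{-\vartheta},\frac1{1+|\lambda|d^\alpha}\Big)\le\frac{\tau_j^{1-\alpha}\,d^{-\vartheta(1-\delta)}}{(1+|\lambda|d^\alpha)^\delta}\qquad(0<\delta<1).$$
Since $\sigma<q+1$, we can choose $\vartheta$ and $\delta$ with $\vartheta(1-\delta)\ge\sigma+1-\alpha$. Integrating in (5.6) proves (1.4).

**Proof of (1.6).** We have $\varepsilon_j\lesssim C_ut_j^\beta(\tau_j/t_j)^{q+1}$. Indeed, approximate by $u_0$ if $\tau_j\ge t_j/2$, and by a Taylor polynomial otherwise. Choose $q+\alpha<\sigma<q+1$ and write $h=h_n$. After division by $C_ut_n^\beta$, the terms of (1.4) with $t_j\ge t_n/2$ contribute at most a constant times
$$\Big(\frac h{t_n}\Big)^{q+1}\sum_j\frac{\tau_j}h\min\Big(1,\frac h{d_{nj}}\Big)^{\sigma+1-\alpha}\le\Big(\frac h{t_n}\Big)^{q+1}\int_0^\infty\min(1,1/x)^{\sigma+1-\alpha}\,dx.$$
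The integral is finite. The other terms contribute at most a constant times
$$\Big(\frac h{t_n}\Big)^\sigma t_n^{\alpha-1}\int_0^{t_n}\min(h,t)^{1-\alpha}\,\frac{dt}t\lesssim\Big(\frac h{t_n}\Big)^{\sigma+1-\alpha}\Big(1+\log\frac{t_n}h\Big)\lesssim\Big(\frac h{t_n}\Big)^{q+1}.$$
For $f=0$, Laplace inversion of $z^{\alpha-1}(z^\alpha+A)^{-1}u_0$ gives the standard bounds $\|u^{(m)}(t)\|\lesssim t^{-m}\|u_0\|$ for $m\le q+1$. These imply (1.5) with $\beta=0$. ∎

## 7. Proof of Theorem C

We use (6.1) again. We show that $A$ applied to each of its terms has a nonincreasing integrable majorant.

**Lemma 6.** For $Z\in S$ and $t\in I_n$,
$$|\partial^\alpha Z(t)|\lesssim\tau_n^{\alpha/2}\,\|Z\|_\infty^{1/2}\,\|BZ\|_\infty^{1/2}\,\kappa(t-t_{n-1}).$$

*Proof.* Assume $Z\neq0$. Put $Q=(\|Z\|_\infty\|BZ\|_\infty)^{1/2}$ and $L^\alpha=\|Z\|_\infty/\|BZ\|_\infty$. We first show that
$$|Z(t)-Z(t_i)|\lesssim Q\,(t_n-t_i)^{\alpha/2}\qquad(t\in I_n,\ i<n).\tag{7.1}$$
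This is trivial if $r:=t_n-t_i\ge L$. Otherwise let $t_m$ be the first node with $t_n-t_m\le L$, so that $m\le i$. Put $Z_2=R_0(1_{t>t_m}BZ)$ and $Z_1=Z-Z_2$. Lemma 2 on $(t_m,t_n)$ gives
$$|Z_2(t)-Z_2(t_i)|\lesssim(rL)^{\alpha/2}\|BZ\|_\infty=Qr^{\alpha/2}.$$
If $m=0$, then $Z_1=0$. Otherwise restart $Z_1$ at $t_{m-1}$. Its source is $1_{I_m}BZ+H_{m-1}Z$. By (2.1), $\|BZ\|_{I_m}\lesssim\tau_m^{-\alpha}\|Z\|_\infty$, so this source is $\lesssim\|Z\|_\infty\kappa(\cdot-t_{m-1})$. Since $t_n-t_{m-1}>L$, Lemma 2 gives
$$|Z_1(t)-Z_1(t_i)|\lesssim(r/L)^{\alpha/2}\|Z\|_\infty=Qr^{\alpha/2}.$$
This proves (7.1).

By an inverse inequality, (7.1) implies $\|Z'\|_{I_i}\lesssim Q\tau_i^{\alpha/2-1}$ on every cell. Hence $|Z(t)-Z(t-r)|\lesssim Qr\tau_n^{\alpha/2-1}$ for $r<t-t_{n-1}$. For larger $r$, pass through the first node at or after $t-r$ to get $|Z(t)-Z(t-r)|\lesssim Q(r+\tau_n)^{\alpha/2}$. Insert these two bounds in (2.1). ∎

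**Lemma 7.** Let $\eta$ be bounded in $D(A)$ and supported in $I_j$. Then
$$\sum_{n\ge j}\tau_n\sup_{t>t_{n-1}}\|AR_A\partial^\alpha\eta(t)\|\lesssim\tau_j\big(\tau_j^{-\alpha}\|\eta\|_{j*}+\|A\eta\|_{j*}\big).$$

*Proof.* We may take $j=1$ and $\tau_1=1$. Since $AR_A\partial^\alpha\eta=R_A\partial^\alpha A\eta$, the terms with $t_n<4$ are bounded by (6.3). For the others, we claim that for $\lambda\ne0$ in the sector and every bounded $\eta$ supported in $I_1$,
$$\sum_{t_n\ge4}\tau_n\sup_{t>t_{n-1}}\|R_\lambda\partial^\alpha\eta(t)\|\lesssim\min(|\lambda|^{-1/2},|\lambda|^{-1})\,\|\eta\|_{1*}.\tag{7.2}$$
Granting this, apply (5.6) to $\partial^\alpha A\eta$. We have
$$\|(\lambda-A)^{-1}A\eta\|_{1*}\lesssim\min(\|\eta\|_{1*},|\lambda|^{-1}\|A\eta\|_{1*}).$$
So the circular arc can be shrunk to the origin, and the integral over the two rays is $\lesssim\|\eta\|_{1*}+\|A\eta\|_{1*}$. This is the lemma.

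To prove (7.2), let $\|\eta\|_{1*}=1$ and $V=R_\lambda\partial^\alpha\eta$. Lemma 4 applies to $W=V-\eta$; let $w$ be the corresponding step function. On every mesh,
$$\sum_{s\le t_n\le4s}\frac{\tau_n}{t_n}\le4,\qquad\sum_{t_n\ge\ell}\frac{\tau_n}{t_n^{1+\alpha}}\lesssim\ell^{-\alpha}.$$
Therefore (5.3) gives, for every $\ell>0$,
$$\sum_{t_n\ge\ell}\tau_n\sup_{t>t_{n-1}}w\lesssim\int_{\ell/4}^Tw+\frac1{|\lambda|\ell^\alpha}\int_0^Tw.\tag{7.3}$$

If $|\lambda|\ge1$, then $\|V\|_{L^1}\lesssim1/|\lambda|$ by (5.1) and (6.2). Thus $\int_1^Tw\lesssim1/|\lambda|$ and $\int_0^Tw\lesssim1$. Taking $\ell=4$ proves (7.2).

If $|\lambda|<1$, put $\ell=|\lambda|^{-1/\alpha}$. Let $\phi$ be $X^*$-valued on $(0,t_n)$ with $\|\phi\|_\infty\le1$, and let $Z=R_\lambda^\top\phi$. By (5.1), $\|Z\|_\infty\lesssim\omega_\lambda(t_n)$ and $\|B^\top Z\|_\infty\lesssim1$. Lemma 6 on the reflected mesh gives
$$\Big|\int_0^{t_n}\phi(V)\Big|=\Big|\int_0^1(\partial_*^\alpha Z)(\eta)\Big|\lesssim\omega_\lambda(t_n)^{1/2}\int_0^1\kappa(1-s)\|\eta(s)\|\,ds\lesssim\omega_\lambda(t_n)^{1/2}.$$
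Hence $\int_0^{t_n}w\lesssim\min(t_n,\ell)^{\alpha/2}$. By (5.2), the terms of (7.2) with $t_n<\ell$ contribute $\lesssim\sum_{t_n<\ell}\tau_nt_n^{\alpha/2-1}\lesssim\ell^{\alpha/2}$. By (7.3), the others also contribute $\lesssim\ell^{\alpha/2}=|\lambda|^{-1/2}$. ∎

**Proof of Theorem C.** Replacing $f$ by $Pf$, we may assume $f\in S$. The exact solution is $u=K*f$, where $K$ now has Laplace transform $(z^\alpha+A)^{-1}$. With $K^{(-1)}=\int_0^tK$, Laplace inversion gives
$$\|K^{(m)}(t)\|+t^\alpha\|AK^{(m)}(t)\|\lesssim t^{\alpha-1-m}\qquad(m=-1,0,1).\tag{7.4}$$
In particular $Au=AK^{(-1)}*df$ is bounded.

Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator. We claim that
$$\tau_j^{-\alpha}\|\eta_j\|_{j*}+\|A\eta_j\|_{j*}\lesssim b_j:=\inf_{I_j}\mathcal M(\|f\|+\|Au\|).\tag{7.5}$$
Translate and scale so that $I_j=(0,1]$. For any $v$,
$$\|v-Pv\|_{j*}\lesssim\inf_{c\in X}\int_0^1\|v-c\|+\|v'\|_{(1/2,1)}.$$
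We bound both terms for $v=u$ and for $v=Au$.

For the first term, $\int_0^1\|Au\|\le b_j$ by definition. By (7.4), the part of $f$ on $(-1,1)$ contributes $\lesssim b_j$ to $\int_0^1\|u\|$. The earlier part contributes a function whose derivative on $(0,1)$ is $\lesssim\int_{s<-1}|s|^{\alpha-2}\|f(s)\|\,ds\lesssim b_j$.

For the second term, let $t\in(\frac12,1)$. The part of $f$ on $s<0$ contributes $\lesssim\int_{s<0}(1-s)^{\alpha-2}\|f(s)\|\,ds\lesssim b_j$ to both $u'(t)$ and $Au'(t)$. The part on $I_j$ contributes to $u'(t)$ the quantity
$$K(t)f(0^+)+K^{(-1)}(t)f'(0^+)+\int_0^tK^{(-1)}(t-s)f''(s)\,ds.$$
This quantity and its image under $A$ are $\lesssim b_j$, by (7.4) and inverse inequalities. Thus (7.5) holds.

Let $F_j=AR_A\partial^\alpha\eta_j$. By Lemma 7 and (7.5), $\|F_j\|$ has a majorant on $(t_{j-1},T]$ that is nonincreasing, is constant on cells, and has integral $\lesssim\tau_jb_j$. Such a majorant is a nonnegative combination of indicators of intervals containing $I_j$. Hence, for $\phi\ge0$, (6.1) gives
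$$\int\|A(U-Pu)\|\,\phi\lesssim\sum_j\tau_jb_j\inf_{I_j}\mathcal M\phi\le\int\mathcal M(\|f\|+\|Au\|)\,\mathcal M\phi.$$
The maximal theorem in $L^p$ and $L^{p'}$ yields $\|A(U-Pu)\|_{L^p}\lesssim\|f\|_{L^p}+\|Au\|_{L^p}$. Since $P$ is bounded on $L^p$ and $BU=f-AU$, the theorem follows. ∎

## 8. Proof of Theorem D

Write $U^-=U(t_{n-1})$ and $U^+=U(t_{n-1}^+)$. By the definitions of $D$ and $G$, and because $U'\in\mathbb P_{q-1}$,
$$\begin{aligned}\int_{I_n}\big(AU+G(U),\,D(U-u_0)\big)&=E(U(t_n))-E(U^+)+(AU^+,U^+-U^-)+F(U^+)-F(U^-)\\&=E(U(t_n))-E(U^-)+\tfrac12\big(A(U^+-U^-),\,U^+-U^-\big).\end{aligned}$$
The last term is nonnegative. The function $U-u_0$ takes values in a finite-dimensional subspace of $X$. Summing (3.2) over an orthonormal basis of this subspace gives
$$\int_{I_n}\big(B(U-u_0),\,D(U-u_0)\big)\ge\tfrac12(\mathcal E_n-\mathcal E_{n-1}).$$
By (1.7), the two left sides add up to zero. This proves the energy law.

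Now let $\nabla F$ be $L$-Lipschitz. The definition of $G$ also makes sense for piecewise continuous arguments, and
$$\|G(V)-G(W)\|_{I_n}\lesssim L\sup_{[t_{n-1},t_n]}\|V-W\|.$$
By (5.7), each step of (1.7) is a fixed point problem with Lipschitz constant $\lesssim L\tau_n^\alpha$. This gives existence and uniqueness.

Let $\tilde U$ solve (1.3) with $f=-\nabla F(u)$, and put $a=C_u\max_nt_n^\beta(h_n/t_n)^{q+1}$. Theorem B gives $\|u-\tilde U\|_\infty\lesssim a$. Since $u$ is continuous, $G(u)$ is on each cell the image of $\nabla F(u)$ under a projection onto $\mathbb P_q$ that is bounded in the supremum norm. Hence $\|P\nabla F(u)-G(u)\|_\infty\lesssim a$.

The difference $U-\tilde U$ solves (1.3) with zero initial value and source $P\nabla F(u)-G(U)$. On $I_n$ this source is
$$\lesssim(1+L)a+L\max_{j\le n}\|U-\tilde U\|_{I_j}.$$
Theorem A(c) completes the proof. ∎
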